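\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\tour}[1]{\langle #1\rangle}

\begin{document}

\title{Acute Tours: the Fekete--Woeginger Conjecture,\\ Higher Dimensions, and Short Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tour of a point set is \emph{acute} if the angle between any two consecutive edges is at most $\pi/2$. In 1997, Fekete and Woeginger conjectured that every planar set of even size $n\ge 8$ has an acute tour. Biniaz proved this for $n\ge 20$. We prove the full conjecture. The bound $8$ is best possible.

We then solve two further problems, by building gadgets of constant size independently and showing that any two of them can be connected. First ({\em higher dimensions}), every set in $\R^k$ whose size is even and at least $2^{k+1}(2k+14)^2$ has an acute tour. Second ({\em short tours}), for fixed $k$, the tour can be chosen so that its length and its longest edge are within a constant factor of those of a minimum spanning tree. In the plane, this gives an $O(1)$-approximation of the shortest acute tour for every even $n\ge 8$.
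\end{abstract}

\section{Introduction}

Consider a set $P$ of $n$ points in Euclidean space. A \emph{tour} of $P$ is a Hamiltonian cycle with straight edges, which may cross. We call an angle \emph{acute} if it is at most $\pi/2$, and \emph{obtuse} otherwise. A path or a tour is \emph{acute} if the angle between any two of its consecutive edges is acute. In the language of wireless networks, a planar set has an acute tour exactly when one can orient a directional antenna of angle $\pi/2$ at each point, so that the pairs of antennas that cover each other form a Hamiltonian graph.

An odd number of collinear points has no acute tour, and there are planar sets of $4$ and of $6$ points with no acute tour~\cite{FW97,DPT12}. Fekete and Woeginger~\cite{FW97} conjectured that the answer to the following question is positive.

\begin{problem}\label{prob}
Does every set of $n$ points in the plane, where $n\ge 8$ is even, have an acute tour?
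\end{problem}

We also study two related problems.

\paragraph{Higher dimensions.}
Does every sufficiently large set of even size in $\R^k$ have an acute tour? The planar approach does not extend, since it relies on dividing the points among four quadrants so that opposite quadrants are balanced.

\paragraph{Short tours.}
The known constructions repeatedly cross the middle of the point set, so their tours may be far longer than a minimum spanning tree (MST). Is there always an acute tour whose length is $O(1)$ times that of the MST? Can its longest edge be bounded in the same way?

\paragraph{Related work.}
Fekete and Woeginger~\cite{FW97} showed that an acute Hamiltonian \emph{path} always exists, by repeatedly moving to a farthest point. Dumitrescu, Pach and T\'oth~\cite{DPT12} proved that every even planar set has a tour with angles at most $2\pi/3$. They also used two orthogonal halving lines to cover such a set by at most two acute cycles. Biniaz~\cite{B22} merged these two cycles by means of four-point paths, and so proved the conjecture for $n\ge 20$. Our planar proof starts from these ideas, but does not use his theorem. It also rotates the halving lines until one of them contains two points, as Pirahmad, Polyanskii and Vasilevskii~\cite{PPV21} did for a problem on diametral disks.

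Aschner, Katz and Morgenstern~\cite{AKM13} showed how to orient four antennas of angle $\pi/2$ so that they are connected and cover the plane. They proved that two such quadruplets, oriented independently and separated by a line, are always connected to each other, and they applied this to consecutive sections of a short tour. This approach led to spanning \emph{trees} with angles at most $\pi/2$, whose weight is at most $16$~\cite{AK17}, and later $10$~\cite{BDM22}, times that of the MST. We adopt their scheme of independent gadgets. For tours, however, every point must have degree two, so a gadget must be attached at two places and parity has to be controlled. We are not aware of earlier results on either of the two further problems.

\paragraph{Our results.}
Section~\ref{sec:hooks} studies acute paths on quadruplets. In Section~\ref{sec:plane} we use them to answer Problem~\ref{prob} affirmatively. In Section~\ref{sec:blocks} we introduce a gadget in $\R^k$ that can absorb any point and can be linked to any other gadget. In Section~\ref{sec:short} we apply it along a given ordering of the points, and obtain an acute tour whose edges skip only $O(2^kk^2)$ positions. This solves both further problems.

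\section{Hooks on quadruplets}\label{sec:hooks}

In this section and the next, $P$ is planar. We assume that no three points are collinear, and that no two distinct lines spanned by $P$ are parallel or perpendicular. This loses no generality. Indeed, any set is a limit of such sets, there are finitely many tours, and being acute is a closed condition.

We often use the facts that a triangle has at most one obtuse angle, and that this angle is opposite the strictly longest side.

\paragraph{Notation.}
Given coordinate axes, the angle $\angle pqr$ is \emph{evident} if $p$ and $r$ lie in one closed axis-parallel quadrant with apex $q$. Evident angles are acute.

A \emph{cross partition} is a partition $(A,B,C,D)$ of $P$ such that, for some choice of axes, the four sets lie in the closed first, second, third and fourth quadrants, respectively. It is \emph{balanced} if $|A|=|C|$ and $|B|=|D|$. The sets $A,C$ are \emph{opposite}, and so are $B,D$. All angles of a path that alternates between opposite sets are evident.

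A \emph{quadruplet} is a tuple $Q=(a,b,c,d)\in A\times B\times C\times D$. It defines four paths:
\[
\text{top: } (c,a,b,d),\qquad \text{bottom: } (a,c,d,b),\qquad \text{right: } (c,a,d,b),\qquad \text{left: } (a,c,b,d).
\]
Those that are acute are the \emph{hooks} of $Q$. Top and bottom hooks are \emph{horizontal}, and right and left hooks are \emph{vertical}. Two quadruplets are \emph{compatible} if they share no point, except in those sets of the partition that are singletons.

\begin{lemma}\label{lem:hooks}
Let $Q=(a,b,c,d)$ be a quadruplet.
\begin{itemize}
\item[(i)] $Q$ has a hook.
\item[(ii)] If $Q$ has only the bottom hook, then $\angle cad$ and $\angle cbd$ are obtuse. If it has only the top hook, then $\angle acb$ and $\angle adb$ are obtuse.
\item[(iii)] A quadruplet with only the bottom hook and a quadruplet with only the top hook differ in at least two points.
\item[(iv)] If $\angle acd$ and $\angle adb$ are obtuse, then $Q$ has the top hook.
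\end{itemize}
\end{lemma}

\begin{proof}
(i) Take the path whose middle edge is the longest of $ab,cd,ad,bc$. Neither of its angles is opposite the strictly longest side of its triangle.

(ii) By symmetry, it suffices to treat $\angle cad$. Suppose it is acute. Since the right hook is missing, $\angle adb$ is obtuse, so $\angle abd$ is acute. Since the top hook is missing, $\angle cab$ is obtuse, so $\angle acb$ is acute. Since the left hook is missing, $\angle cbd$ is obtuse. Hence
$|cd|^2>|bc|^2>|ab|^2+|ac|^2>|ad|^2+|ac|^2$,
so $\angle cad$ is obtuse, a contradiction.

(iii) The obtuse angles in (ii) are not evident. Thus, in the first quadruplet $c$ is strictly left of $b$ and $a$ is strictly left of $d$, while in the second both relations are reversed. So the quadruplets share neither the pair $(b,c)$ nor the pair $(a,d)$.

(iv) The angle $\angle abd$ is acute. If $\angle cab$ were obtuse, then
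$|bc|^2>|ab|^2>|ad|^2+|bd|^2>|cd|^2+|bd|^2$,
so $\angle cdb$ would be obtuse. But $\angle acd$ is not evident, so $c$ is above $d$, which makes $\angle cdb$ evident.
\end{proof}

\begin{lemma}\label{lem:two}
Let $Q,Q'$ be compatible quadruplets of a cross partition. Then $P$ has an acute tour in each of the following cases.
\begin{itemize}
\item[(a)] The partition is balanced, and $Q,Q'$ have a top and a bottom hook, respectively, or a right and a left hook.
\item[(b)] $Q$ and $Q'$ have hooks of the same name, and each of the two sets containing the ends of the middle edge has one more point than its opposite set.
\end{itemize}
\end{lemma}

\begin{proof}
Each of the two middle edges has one end in $A\cup C$. In (a) these ends lie in different sets of equal size, and in (b) both lie in the larger set. So they are joined by a path that alternates between $A$ and $C$ and visits all of $A\cup C$. By compatibility, we may choose its first and last edges to be the edges of the two hooks. Do the same in $B\cup D$. The two paths and the two middle edges form a tour. Four of its angles are hook angles, and the rest are evident.
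\end{proof}

Given a balanced partition, we may raise the $x$-axis to a lowest point of $A\cup B$ and transfer this point to the set beneath it. The resulting cross partition has the sizes that (b) requires for two bottom hooks. Symmetrically, transferring a highest point of $C\cup D$ upwards gives the sizes required for two top hooks.

Let $c\in C$, $d\in D$, and let $p$ be on or above the $x$-axis. We say that $(c,d)$ \emph{encloses} $p$ if $\angle cpd$ is obtuse, that is, if $p$ lies in the open disk with diameter $cd$.

\begin{lemma}\label{lem:enc}
If $(c,d)$ encloses $p$, then $\angle pcd$ and $\angle pdc$ are acute, and $p$ is right of $c$ and left of $d$. If $(c,d')$ also encloses $p$, then $\angle dcd'$ is acute.
\end{lemma}

\begin{proof}
The first sentence holds since $\angle cpd$ is obtuse, and in particular not evident. It follows that $p$ lies above the segments $cd$ and $cd'$. So both rays $cd$ and $cd'$ are obtained by turning the ray $cp$ clockwise by an acute angle.
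\end{proof}

\section{Eight points suffice in the plane}\label{sec:plane}

Throughout this section, $n\ge 8$ is even. We show that the axes can be placed in one of two special positions, and then find a tour in each position.

\subsection{Choosing the axes}

Denote by $A_0,B_0,C_0,D_0$ the sets of points of $P$ in the four open quadrants.

\begin{lemma}\label{lem:axes}
One can choose the axes so that exactly two points of $P$ lie on them, and one of the following holds.
\begin{itemize}
\item[] {\bf Split position.} A point $u$ is on the positive $y$-axis, a point $v$ is on the negative $y$-axis, $|A_0|=|C_0|=\lceil n/4\rceil-1$, and $|B_0|=|D_0|=\lfloor n/4\rfloor$.
\item[] {\bf Centered position.} $n=4h$, a point $u$ is on the positive $y$-axis, a point $z$ is at the origin, $|A_0|=|B_0|=h-1$, and $|C_0|=|D_0|=h$.
\end{itemize}
\end{lemma}

\begin{proof}
Rotate $P$ clockwise. At finitely many times in each turn there is a \emph{tie}, in which a single pair of points agrees in one coordinate. At all other times, call the $n/2$ highest points \emph{upper} and the others \emph{lower}, and define \emph{right} and \emph{left} points similarly. This gives a balanced cross partition. Let $\kappa$ be the number of upper right points. A quarter turn replaces $\kappa$ by $n/2-\kappa$.

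Call a tie \emph{splitting} if it is between the two middle points in $x$-order, one upper and one lower, or between the two middle points in $y$-order, one right and one left. A splitting tie changes $\kappa$ by one, and other ties do not change it.

If $\kappa$ is not constant, it takes values on both sides of $n/4$. So some splitting tie changes it between $\lceil n/4\rceil-1$ and $\lceil n/4\rceil$. After exchanging the coordinates if necessary, this tie gives a split position.

Otherwise, $\kappa=n/4$ at all times, and no tie is splitting. Let $z$ denote the lowest upper point, whose identity varies with time. At some time the two middle points in $y$-order are tied, and then both are right or both are left. Half a turn later they are tied again, on the other side. Hence $z$ is sometimes right and sometimes left, and by periodicity it changes from right to left at some tie.

This is not a tie with the highest lower point, which would be splitting. Nor is it a tie with the second lowest upper point: under clockwise rotation, the right one of two points of equal height becomes the lower one, so the new $z$ would be to the right of the old one. Therefore $z$ keeps its identity, and is tied with a point $u$ in the middle of the $x$-order. As the tie is not splitting, $u$ is upper. Placing the origin at $z$ gives a centered position.
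\end{proof}

We write a tour as a cyclic sequence $\tour{p_1,\dots,p_n}$. In the tours listed below, \emph{the angle at every vertex that is not underlined is evident}.

\subsection{Split position}

\begin{lemma}\label{lem:split}
If $P$ is in split position, then it has an acute tour.
\end{lemma}

\begin{proof}
Assume that it does not. In this proof, all quadruplets are taken from $A_0\times B_0\times C_0\times D_0$.

Suppose a quadruplet has the right hook $(c,a,d,b)$. Start at $u$ and alternate between $C_0\setminus\{c\}$ and $A_0\setminus\{a\}$ until both are exhausted. Traverse the hook, alternate between $D_0\setminus\{d\}$ and $B_0\setminus\{b\}$ in the same way, go to $v$, and return to $u$. Since $uv$ is vertical, all angles except those of the hook are evident. A left hook is symmetric. So no quadruplet has a vertical hook.

Put $u$ in $B$ and $v$ in $D$. The partition is balanced, and every quadruplet is compatible with some other one. Thus, by Lemmas~\ref{lem:hooks}(i) and~\ref{lem:two}(a), no quadruplet has both horizontal hooks, so each has exactly one hook. By Lemma~\ref{lem:hooks}(iii), changing one point at a time, this hook has the same name for all quadruplets. After a half turn if necessary, it is the bottom hook.

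\medskip\noindent{\bf Case 1.} $n\ge 10$. Each of $A_0,B_0,C_0,D_0$ has at least two points, and this is all we use. Reflecting in the $y$-axis if necessary, assume that the lowest point of $A_0\cup B_0\cup\{u\}$ is not in $B_0$. Put $u$ in $B$ and $v$ in $D$, and transfer this lowest point downwards. Now $A$ is a nonempty subset of $A_0$, so there are two compatible quadruplets that avoid the transferred point. Lemma~\ref{lem:two}(b) gives a tour.

\medskip\noindent{\bf Case 2.} $n=8$. Write $A_0=\{a\}$, $B_0=\{b_1,b_2\}$, $C_0=\{c\}$ and $D_0=\{d_1,d_2\}$, where $b_1$ is lower than $b_2$. By Lemma~\ref{lem:hooks}(ii), both $(c,d_1)$ and $(c,d_2)$ enclose $a,b_1,b_2$. In all the tours below, the underlined angles at $c,d_1,d_2$ are acute by Lemma~\ref{lem:enc}.

If $b_1$ is lower than $a$, then $\angle cab_1$ is evident. Since the top hook is missing, we get
\begin{equation}\label{eq:low}
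\text{if $b_1$ is lower than $a$, then $\angle ab_1d_1$ is obtuse, and so $\angle b_1ad_1$ is acute.}
\end{equation}

\noindent{\bf Case 2a.} $u$ is higher than $a$ or $b_1$. Let $f$ be the lower of $a,b_1$, and let $e$ be the other. Take
\[
\tour{\un{c},\un{d_1},\un{e},f,u,v,b_2,\un{d_2}}.
\]
The angle at $e$ is evident if $e=b_1$, and is acute by (\ref{eq:low}) if $e=a$.

\smallskip
In the remaining cases, $u$ is lower than both $a$ and $b_1$. Then $u$ lies between the points where $ab_1$ and $cd_j$ cross the $y$-axis. By convexity, $(c,d_j)$ encloses $u$ for $j=1,2$.

\smallskip\noindent{\bf Case 2b.} $a$ is lower than $b_1$. Take $\tour{\un{c},\un{d_1},b_1,a,b_2,v,u,\un{d_2}}$.

\smallskip\noindent{\bf Case 2c.} $b_1$ is lower than $a$. Seen from $b_1$, the points $c,d_1,a$ are to the southwest, southeast and northeast, respectively. Both $\angle cb_1d_1$ and $\angle d_1b_1a$ are obtuse, so $b_1$ is below the line $ac$. This line has positive slope and $u$ is southeast of $b_1$, so $u$ is below it too. Hence $\angle cub_1+\angle b_1ua<\pi$, and one of these two angles is acute. Accordingly, take
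\[
\tour{\un{c},\un{u},b_1,v,b_2,d_1,a,\un{d_2}}\qquad\text{or}\qquad
\tour{\un{c},\un{d_1},\un{a},\un{u},b_1,v,b_2,\un{d_2}}.
\]
In the second tour, the ray $au$ lies between the rays $ab_1$ and $ad_1$, so the angle at $a$ is acute by (\ref{eq:low}).
\end{proof}

\subsection{Centered position}

Here $u$ may be put in $A$ or in $B$, and $z$ may be put in any of the four sets. A \emph{base} is a pair $\sigma=(c,d)\in C_0\times D_0$. It is \emph{wide} if it encloses $u$, and \emph{narrow} otherwise. By convexity, a wide base also encloses $z$. A quadruplet \emph{over} $\sigma$ is one of the form $(a,b,c,d)$ with $a\in A_0$ and $b\in B_0$.

\begin{lemma}\label{lem:rules}
Suppose that $P$ has no acute tour. Let $\sigma$ and $\sigma'=(c',d')$ be disjoint bases, and let $Q$ be a quadruplet over $\sigma$.
\begin{itemize}
\item[(i)] If $\sigma'$ is narrow, then $Q$ has no vertical hook.
\item[(ii)] If $\sigma'$ encloses $z$, then $Q$ has no top hook.
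\item[(iii)] If $\sigma'$ is wide, then $Q$ has no horizontal hook.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $u\in A$ and $z\in B$, the path $(c',u,d',z)$ is a right hook. With $z\in A$ and $u\in B$, the path $(z,c',u,d')$ is a left hook. Both partitions are balanced, so Lemma~\ref{lem:two}(a) excludes both vertical hooks of $Q$.

For (ii) and (iii), assume by reflection that $c'$ is above $d'$. Then $\angle c'd'p$ is evident for every $p\in B_0\cup\{u\}$.

(ii) With $z\in A$ and $u\in B$, the path $(z,c',d',u)$ is a bottom hook. Apply Lemma~\ref{lem:two}(a).

(iii) The top hook is excluded by (ii). Put $u\in A$ and $z\in C$. For every $b'\in B_0$, the path $(u,c',d',b')$ is a bottom hook, and we may choose $b'$ so that its quadruplet is compatible with $Q$. Apply Lemma~\ref{lem:two}(b).
\end{proof}

\begin{lemma}\label{lem:large}
If $P$ is in centered position and $h\ge 3$, then it has an acute tour.
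\end{lemma}

\begin{proof}
Assume that it does not, and take three disjoint bases. If one is wide and another is narrow, then a quadruplet over the third has no hook, which is impossible. So all three are wide or all three are narrow. Choose two of them that avoid the highest point $w$ of $C_0\cup D_0$, and take disjoint quadruplets over them. By Lemma~\ref{lem:rules}, both have vertical hooks or both have horizontal hooks.

If the two hooks have different names, put $u\in A$ and $z\in B$ and apply Lemma~\ref{lem:two}(a). Otherwise apply Lemma~\ref{lem:two}(b), with the following partition. For two right hooks put $u,z\in A$, and for two left hooks put $u,z\in B$. For two bottom hooks put $u\in A$ and $z\in C$. For two top hooks put $u\in A$ and $z\in B$, and transfer $w$ upwards.
\end{proof}

\begin{lemma}\label{lem:eight}
If $P$ is in centered position and $h=2$, then it has an acute tour.
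\end{lemma}

\begin{proof}
Assume that it does not. Write $A_0=\{a\}$ and $B_0=\{b\}$, and let $Q(c,d)=(a,b,c,d)$. The four bases form two pairs of disjoint bases. In Cases~1 and~2, $(c,d)$ and $(c',d')$ denote such a pair.

\medskip\noindent{\bf Case 1.} Two disjoint bases are both narrow. If $(c,d)$ does not enclose $z$, take
$\tour{c,\un{z},d,b,d',\un{u},c',a}$.
The same applies to $(c',d')$, so assume that both enclose $z$. By Lemma~\ref{lem:rules}(i,ii), $Q(c,d)$ and $Q(c',d')$ have bottom hooks. Assume by reflection that $c'$ is above $d'$. Put $u\in B$ and $z\in D$, so that $A=\{a\}$. Then $(a,c,d,b)$ and $(a,c',d',u)$ are bottom hooks of compatible quadruplets, and Lemma~\ref{lem:two}(b) applies.

\medskip\noindent{\bf Case 2.} Two disjoint bases are both wide. By Lemma~\ref{lem:rules}(iii), neither $Q(c,d)$ nor $Q(c',d')$ has a horizontal hook. So $\angle acd$ or $\angle cdb$ is obtuse, and by reflection we assume the former.

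Then $c$ is above $d$, so $a$ and $u$ are above the line $cd$. As $\angle ucd$ is acute, the ray $cu$ lies between the rays $cd$ and $ca$. The $y$-axis crosses the sides $cd$ and $ca$ of the triangle $acd$, so both $u$ and $z$ lie in this triangle. Its angles at $a$ and $d$ are acute. Therefore,
\begin{equation}\label{eq:tri}
\angle pad \text{ and } \angle pda \text{ are acute for every } p\in\{c,u,z\}.
\end{equation}
Since $Q(c',d')$ has no bottom hook either, there are two subcases.

\smallskip\noindent{\bf Case 2a.} $\angle c'd'b$ is obtuse. The mirror image of (\ref{eq:tri}) says that $\angle pbc'$ and $\angle pc'b$ are acute for $p\in\{d',u,z\}$. Together with (\ref{eq:tri}), this shows that
$\tour{c,\un{a},\un{d},z,d',\un{b},\un{c'},u}$ is acute.

\smallskip\noindent{\bf Case 2b.} $\angle ac'd'$ is obtuse. Now (\ref{eq:tri}) holds for both bases, and their roles are symmetric.

If $\angle zcb$ is obtuse, then $\angle czb$ is acute, and we take
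\[
\tour{c,\un{z},b,\un{d},\un{a},\un{d'},\un{c'},u}.
\]
The angle at $d$ is acute by Lemma~\ref{lem:hooks}(iv). The angle at $a$ is acute, since $d$ and $d'$ are on the same side of the line $az$, and $\angle zad$ and $\angle zad'$ are acute. The angle at $d'$ is acute by (\ref{eq:tri}), and the angle at $c'$ is acute since $(c',d')$ is wide.

If $\angle zcb$ and $\angle cbd$ are both acute, take
$\tour{z,\un{c},\un{b},d,u,\un{d'},\un{a},c'}$,
using (\ref{eq:tri}) at $d'$ and $a$.

Thus we may assume that $(c,d)$ encloses $b$, and by symmetry so does $(c',d')$. Take
\[
\tour{\un{c},b,\un{c'},\un{d'},\un{a},z,u,\un{d}},
\]
using Lemma~\ref{lem:enc} at $c,c',d$, and (\ref{eq:tri}) at $d'$ and $a$.

\medskip\noindent{\bf Case 3.} Each pair of disjoint bases contains exactly one wide base. Then the two wide bases share a point. By reflection, assume that $(c,d)$ and $(c,d')$ are wide, and that $(c',d)$ and $(c',d')$ are narrow. By Lemma~\ref{lem:rules}, $Q(c,d)$ and $Q(c,d')$ have only horizontal hooks, and $Q(c',d)$ has only vertical hooks. By Lemma~\ref{lem:enc}, $\angle dcd'$ and $\angle cd'u$ are acute. Hence, if $Q(c',d)$ has the left hook and $\angle cdb$ is acute, then
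\begin{equation}\label{eq:left}
\tour{\un{c},\un{d'},u,z,a,\un{c'},\un{b},\un{d}}
\end{equation}
is an acute tour.

\smallskip\noindent{\bf Case 3a.} Neither $Q(c,d)$ nor $Q(c,d')$ has the top hook. By Lemma~\ref{lem:hooks}(ii), both wide bases enclose $a$ and $b$. If $Q(c',d)$ has the left hook, use (\ref{eq:left}). Otherwise it has the right hook, and we take
$\tour{\un{c},\un{d'},b,z,u,c',\un{a},\un{d}}$,
using Lemma~\ref{lem:enc} at $c,d',d$.

\smallskip\noindent{\bf Case 3b.} One of them, say $Q(c,d')$, has the top hook. By Lemma~\ref{lem:rules}(ii), $(c',d)$ does not enclose $z$. If $\angle acd$ is acute, take
\[
\tour{\un{c},\un{a},\un{b},d',\un{u},c',\un{z},\un{d}}.
\]
The angles at $a$ and $b$ belong to the top hook. The angle at $u$ is acute since $(c',d')$ is narrow, and the angle at $d$ is acute since $(c,d)$ encloses $z$.

Finally, let $\angle acd$ be obtuse. Then $c$ is above $d$, so $\angle cdb$ is evident. Moreover, $Q(c,d)$ has only the top hook, so $\angle adb$ is obtuse by Lemma~\ref{lem:hooks}(ii). Hence $Q(c',d)$ has no right hook. It therefore has the left hook, and (\ref{eq:left}) applies.
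\end{proof}

Lemmas~\ref{lem:axes}, \ref{lem:split}, \ref{lem:large} and~\ref{lem:eight} together prove the conjecture.

\begin{theorem}\label{thm:plane}
For every even $n\ge 8$, every set of $n$ points in the plane has an acute tour.
\end{theorem}

\section{Any two blocks can be linked}\label{sec:blocks}

We now work in $\R^k$, $k\ge1$, with no general position assumption. We use the standard fact that among any $k+2$ nonzero vectors in $\R^k$, some two have a nonnegative inner product.

Put $t=2k+14$. A \emph{block} consists of two disjoint sets $X,Y$ of $t$ points each, called its \emph{sides}, such that all the vectors $x-y$, for $x\in X$ and $y\in Y$, lie in one closed orthant. Any path that alternates between the sides is acute.

\begin{lemma}\label{lem:extract}
Every set of $2^kt$ points contains a block.
\end{lemma}

\begin{proof}
Halve the set by the first coordinate into $X$ and $Y$, and process the other coordinates in turn. If currently $|X|=|Y|=2s$, halve $X\cup Y$ by the next coordinate, breaking ties arbitrarily. One half contains at least $s$ points of $X$, and the other half then contains at least $s$ points of $Y$. Keep $s$ such points of each. At the end, $|X|=|Y|=t$, and each coordinate of $x-y$ is always nonnegative or always nonpositive.
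\end{proof}

A \emph{handle} of a block is a path of the form $(y,x,\dots,x',y')$ or $(x,y,\dots,y',x')$, with distinct $x,x'\in X$ and distinct $y,y'\in Y$, that contains no other point of the block. We shall choose disjoint paths one after another. A point is \emph{unused} if it is not on a path chosen so far.

\begin{lemma}\label{lem:link}
Let $K,K'$ be disjoint blocks, each with at least five unused points on each side. Then there are handles $(\bar p,p,p',\bar p')$ of $K$ and $(\bar q,q,q',\bar q')$ of $K'$, on unused points, such that the paths $(\bar p,p,q,\bar q)$ and $(\bar p',p',q',\bar q')$ are acute.
\end{lemma}

\begin{proof}
Form five disjoint groups of four unused points, with one point from each side of each block. In each group, let $p\in K$ and $q\in K'$ be at maximum distance, and let $\bar p\in K$ and $\bar q\in K'$ be the other two points. As in Lemma~\ref{lem:hooks}(i), the path $(\bar p,p,q,\bar q)$ is acute. There are four possibilities for the sides of $p$ and $q$, so two of the groups agree on both.
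\end{proof}

\begin{lemma}\label{lem:absorb}
Let $K$ be a block with at least $2k+3$ unused points on each side, and let $w\notin K$. Then $K$ has an acute handle consisting of $w$ and four unused points.
\end{lemma}

\begin{proof}
Form $2k+3$ disjoint pairs of unused points, with one point from each side. In each pair, mark a point that is farthest from $w$. Some side, say $X$, has $k+2$ marked points. Two of them, $x$ and $x'$, form an acute angle at $w$. Let $y,y'$ be their partners. Since $|wy|\le|wx|$ and $|wy'|\le|wx'|$, the path $(y,x,w,x',y')$ is acute.
\end{proof}

\begin{lemma}\label{lem:close}
Given two or four disjoint handles of a block, there is a cycle that contains them, whose vertices are those of the block and of the handles, and whose angles are acute except possibly at inner vertices of the handles.
\end{lemma}

\begin{proof}
Regard each handle and each unused point as a \emph{piece}. It is an $X$-piece or a $Y$-piece according to the side that contains its ends. Let $\delta$ be the number of $X$-pieces minus the number of $Y$-pieces. Each handle uses two points from each side and contributes $\pm1$, so $\delta\in\{0,\pm2,\pm4\}$.

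Suppose $\delta<0$; the case $\delta>0$ is symmetric. Take $k+4$ unused points of $X$ and a set $Y_0$ of $k+3$ unused points of $Y$. Two of the former, $x$ and $x'$, have a common nearest point $y$ in $Y_0$. Among the other $k+2$ points of $Y_0$, two points $y_1,y_2$ form an acute angle at $y$. Since $|xy|\le|xy_1|$ and $|x'y|\le|x'y_2|$, the path $(x,y_1,y,y_2,x')$ is acute. Make it a single $X$-piece. This increases $\delta$ by $2$.

At most two such steps are needed. Before the second step, $X$ has at least $t-10\ge k+4$ unused points and $Y$ has at least $t-11\ge k+3$, so both steps are possible.

Once $\delta=0$, join the pieces in a cycle, alternating between $X$-pieces and $Y$-pieces. At an end of a piece, both neighbors lie on the other side of the block, so the angle is acute.
\end{proof}

\section{Short tours in every dimension}\label{sec:short}

Put $M=2^{k+1}t^2=2^{k+1}(2k+14)^2$.

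\begin{theorem}\label{thm:order}
Let $p_1,\dots,p_n$ be distinct points in $\R^k$, where $n\ge M$ is even. Then one can find, in polynomial time, an acute tour in which every edge $p_ip_j$ satisfies $|i-j|<3M$.
\end{theorem}

\begin{proof}
Cut the sequence into $r=\lfloor n/M\rfloor$ sections of consecutive points. If $r\ge2$, the first section has $M+1$ points, each middle section has $M$ points, and the last has the rest. Thus, when $r\ge 2$, exactly the first and last sections have odd size. Every section has at least $M-1$ points, and any one or two consecutive sections have fewer than $3M$ points.

In each section, remove blocks by Lemma~\ref{lem:extract} as long as at least $2^kt+2$ points remain. Call the remaining points \emph{loose}. Their number $s$ has the parity of the section's size, and $2\le s\le 2^kt+1$. The number of blocks in the section is at least
\[
\frac{M-2^kt-2}{2t}\ \ge\ 2^kt-2^{k-1}-1\ \ge\ \frac s2+2 .
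\]
Number the blocks $K_1,\dots,K_m$, section by section. Assign to each of $K_1$ and $K_m$ one loose point of its own section. Every section now has an even number of unassigned loose points. Assign them in pairs to distinct blocks of that section, other than $K_1$ and $K_m$.

Apply Lemma~\ref{lem:link} to $K_i$ and $K_{i+1}$ for each $i<m$. Then apply Lemma~\ref{lem:absorb} to each loose point and its block. Before any of these steps, at most six points on each side of the relevant blocks are used, and $t-6\ge 2k+3\ge5$. Now $K_1$ and $K_m$ have two handles each, and every other block has two or four. By Lemma~\ref{lem:close}, we obtain disjoint cycles $Z_1,\dots,Z_m$ that cover all the points.

The only angles that may be obtuse are those at the points $p,p',q,q'$ supplied by Lemma~\ref{lem:link}. For each $i<m$, replace the corresponding edges $pp'$ of $Z_i$ and $qq'$ of $Z_{i+1}$ by $pq$ and $p'q'$. This merges two cycles into one, and makes the four angles acute. The result is an acute tour. Each of its edges stays within one section or two consecutive sections.
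\end{proof}

\begin{corollary}\label{cor:short}
Let $P$ be a set of $n$ points in $\R^k$, where $k$ is fixed and $n$ is even. Assume that $n\ge M$, or that $k=2$ and $n\ge 8$. Let $T$ be an MST of $P$. Then one can find, in polynomial time, an acute tour $\Pi$ such that
\[
\max_{e\in\Pi}|e|\le 9M\max_{f\in T}|f|
\qquad\text{and}\qquad
\sum_{e\in\Pi}|e|^\beta\le 2(9M)^\beta\sum_{f\in T}|f|^\beta\quad\text{for all }\beta\ge1 .
\]
In particular, $\Pi$ is an $O(1)$-approximation of the shortest acute tour.
\end{corollary}

\begin{proof}
We use the classical ordering that shows that the cube of a tree is Hamiltonian~\cite{S60}. Traverse $T$ depth first. List a vertex when it is first reached if its depth is even, and when it is left for the last time if its depth is odd. Consecutive vertices in the list are at most three steps of the traversal apart.

Take an acute tour whose edges $p_ip_j$ satisfy $|i-j|<3M$ in this ordering. For $n\ge M$, use Theorem~\ref{thm:order}. In the remaining case, $n$ is bounded and any acute tour will do; one exists by Theorem~\ref{thm:plane}, and can be found by exhaustive search.

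The ends of each tour edge $e$ are at most $9M$ steps of the traversal apart, which gives the first bound. By convexity, $|e|^\beta$ is at most $(9M)^{\beta-1}$ times the sum of $|f|^\beta$ over these steps $f$. A step is charged by at most $6M$ tour edges, since there are at most $3M$ choices for the earlier end of such an edge. Each edge of $T$ gives two steps, and the second bound follows. Finally, every tour is at least as long as $T$.
\end{proof}

\paragraph{Remark.}
The threshold in Theorem~\ref{thm:order} must grow with $k$. For $3\le n\le k+2$, take the center of a regular simplex in $\R^k$ together with $n-1$ of its vertices. Every angle at the center is obtuse, so there is no acute tour. We do not know whether the true threshold is polynomial in $k$. The constants in Corollary~\ref{cor:short} are large, and do not improve the known constants for trees.

\end{document}
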